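\documentclass[10pt, letterpaper, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}

\title{A Short Proof of the Sharp Entropy Bounds for Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baldauf and Sun showed that a closed plane curve of turning number $m$ whose
curve shortening flow has a type I singularity has at least $m$ times the
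entropy of a circle, and that for $m\geq2$ the type I hypothesis cannot be
dropped. We give a short proof of both statements. The lower bound comes from
the concavity of one explicit function, and needs neither the classification
of shrinkers nor their dynamics. The examples are made by attaching small loops
to a flattened circle, and have entropy less than $3$ for every $m\geq 2$.
\end{abstract}

\section{Introduction}

In their study of generic singularities of mean curvature flow, Colding and
Minicozzi \cite{CoMi} measured the complexity of a hypersurface by its
\emph{entropy}. For a closed immersed curve $\Gamma\subset\R^2$, this is
\begin{equation}
\lambda(\Gamma)=\sup_{x_0\in\R^2,\ t_0>0}F_{x_0,t_0}(\Gamma),\qquad
F_{x_0,t_0}(\Gamma)=(4\pi t_0)^{-1/2}\int_\Gamma e^{-\frac{|x-x_0|^2}{4t_0}}\,ds .
\end{equation}
It is invariant under similarities and does not increase along the curve
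shortening flow (CSF), so it restricts the singularities that $\Gamma$ can form.
A line has entropy $1$. The circle $\Gamma_m$ of radius $\sqrt2$, traversed $m$
times, has entropy
\begin{equation}\label{eq:circle}
\lambda(\Gamma_m)=m\lambda(\Gamma_1)=m\sqrt{2\pi/e};
\end{equation}
see \cite{St} and \cite[Section 7.2]{CoMi}.

The CSF starting at $\Gamma$ exists on a maximal interval $[0,T)$ with
$T<\infty$. Its singularity is of \emph{type I} if $(T-t)k^2$ is bounded, where
$k$ is the curvature, and of \emph{type II} otherwise. The \emph{turning number}
of $\Gamma$ is $\frac1{2\pi}\int_\Gamma k\,ds$; we orient $\Gamma$ to make it
nonnegative. The purpose of this paper is to give a short proof of the following
theorem of Baldauf and Sun \cite[Theorem A]{BaSu}.

\begin{thmA}
Let $m\geq1$ be an integer.
\begin{enumerate}[label=\textbf{A.\arabic*},ref=A.\arabic*]
\item\label{A1}
Every closed immersed curve $\Gamma\subset\R^2$ of turning number $m$ whose CSF
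has a type I singularity satisfies $\lambda(\Gamma)\geq\lambda(\Gamma_m)$.
\item\label{A2}
If $m\geq2$, some closed immersed curve $\Gamma'\subset\R^2$ of turning number
$m$ satisfies $\lambda(\Gamma')<\lambda(\Gamma_m)$. The singularity of the CSF
starting at any such curve is of type II.
\end{enumerate}
\end{thmA}

The restriction $m\geq2$ is implicit in \cite{BaSu} and is necessary. Indeed,
embedded curves have entropy at least $\lambda(\Gamma_1)$ by the
Gage--Hamilton--Grayson theorem \cite{GaHa,Gr}, and a multiple point forces the
entropy to be at least $2$.

Sharp entropy bounds were first found in the embedded setting, by
Colding--Ilmanen--Minicozzi--White \cite{CIMW} for closed shrinkers and by
Bernstein--Wang \cite{BeWa} and Zhu \cite{Zh} for closed hypersurfaces. The
proof of Theorem \ref{A1} in \cite{BaSu} adapts the dynamical method of
\cite{CIMW}. It combines the Abresch--Langer classification of closed shrinkers
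\cite{AbLa}, Au's theorem \cite{Au} that an outward perturbation of such a
shrinker flows to a covered circle, and a continuity theorem for entropy. The
proof of Theorem \ref{A2} there computes the index of $\Gamma_m$ and applies the
stability theory of \cite{CoMi}. We know of no other proof, and we use none of
these ingredients. Besides \eqref{eq:circle}, we quote only the basic
facts about the flow listed in Section \ref{S:typeI}.

Our examples even satisfy $\lambda(\Gamma')<3$ for all $m\geq2$, although,
unlike those of \cite{BaSu}, they are not close to $\Gamma_m$. We do not revisit
the index formulas of \cite{BaSu} or their application to piecewise flows.

\paragraph{Outline of the Proofs.}
As in \cite{BaSu}, Theorem \ref{A1} is reduced by a blowup to the case of a
closed \emph{shrinker}, that is, a closed solution of
\begin{equation}\label{eq:shrinker}
k=\tfrac12\langle x,\bn\rangle .
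\end{equation}
For a shrinker, we replace $|x|$ by a coordinate $z\in(-1,1)$ which oscillates
along the curve as $a\sin\sigma$. In the parameter $\sigma$, the Gaussian length
and the turning number are integrals of one function $\Psi(z)$ against two even
weights of the same mass. The weight for the turning number is more spread out,
and $\Psi$ is concave. This gives the bound.

The choice of $z$ is borrowed from the classical theory of surfaces of
revolution. Shrinkers are geodesics of the metric $e^{-|x|^2/2}|dx|^2$, their
first integral is Clairaut's, and $z$ is the height function on the round sphere
in the normal form that Darboux and Zoll used to study closed geodesics
\cite[Chapter 4]{Bes}. The comparison of the two weights is the usual
sign-change proof of Chebyshev-type inequalities. The point we have not found
elsewhere is that $\Psi$ is concave.

For Theorem \ref{A2}, we attach $m-1$ tiny, separated loops to the flat part of
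a nearly round curve. A wide Gaussian hardly sees the loops, and a narrow one
sees at most one loop and one line.

\paragraph{Organization of the Paper.}
Section \ref{S:typeI} contains the reduction to closed shrinkers. Section
\ref{S:turning} contains the inequality for shrinkers and the proof of Theorem
\ref{A1}. Section \ref{S:small}, whose construction is independent of the other
two sections, contains the proof of Theorem \ref{A2}.

\paragraph{Notation.}
Curves are smooth immersions, and integrals over them count multiplicity. We
write $x$ for the position, $s$ for arclength, $\bt=x_s$, and $\bn$ for the
clockwise rotation of $\bt$ by a right angle. Thus $\bt_s=-k\bn$ and
$\bn_s=k\bt$.

\section{Properties of Type I Singularities}\label{S:typeI}

In this section we prove that a type I singularity produces a closed shrinker
with the same turning number.

\begin{prop}\label{prop:blowup}
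If the CSF starting at a closed immersed curve $\Gamma$ has a type I
singularity, then there is a closed shrinker $\Sigma$, with the same turning
number as $\Gamma$, such that $F_{0,1}(\Sigma)\leq\lambda(\Gamma)$.
\end{prop}

This goes back to Huisken \cite{Hu} and Altschuler \cite{Alt}, and is treated as
known in \cite{BaSu}. For immersed curves, however, one has to make sure that
the blowup is not a union of lines, a point raised in \cite[Section 2]{Su}. We
therefore include a proof.

Write the flow as $\gamma:\R\times[0,T)\to\R^2$, where $\gamma$ is $1$-periodic
in the first variable and $\partial_t\gamma=-k\bn$, and let $\tau=-\log(T-t)$.
We use the following standard facts; see \cite{GaHa}, \cite[Sections 1--3]{Hu}
and \cite[Chapters 2--3]{Ma}.
\begin{enumerate}[label=(\roman*)]
\item\label{f:evol}
We have $\partial_tk=k_{ss}+k^3$ and $\partial_t\,ds=-k^2ds$, and
$(T-t)\max k^2\geq\frac12$ for every $t$.
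\item\label{f:mono}
(Huisken's monotonicity formula.) For any $x_0\in\R^2$, the rescaled curves
$\Sigma_\tau=(T-t)^{-1/2}(\gamma(\cdot,t)-x_0)$ satisfy
\[
\frac{d}{d\tau}F_{0,1}(\Sigma_\tau)
=-(4\pi)^{-1/2}\int_{\Sigma_\tau}\bigl(k-\tfrac12\langle x,\bn\rangle\bigr)^2
e^{-|x|^2/4}\,ds .
\]
In particular, $F_{0,1}(\Sigma_\tau)\leq F_{x_0,T}(\Gamma)$.
\item\label{f:der}
If the singularity is of type I, then the curvature of $\Sigma_\tau$ and each of
its arclength derivatives are bounded independently of $\tau$.
\end{enumerate}

Assume that $u:=(T-t)k^2\leq M$. Given a base point $p\in\R$, let $\xi=\xi_p$ be
$(T-t)^{-1/2}$ times the signed arclength from $p$; this is a function on
$\R\times[0,T)$. By \ref{f:evol}, with $\partial_\tau$ taken at a fixed
parameter value,
\begin{equation}\label{eq:u}
\partial_\tau u\leq u_{\xi\xi}+2u^2-u,\qquad
\partial_\tau\xi=\frac\xi2-\int_0^\xi u\,d\xi .
\end{equation}
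The function $(1+3M)\cosh\xi-\frac14\xi\sinh\xi$ is bounded above, so we can fix
$\delta\in(0,\frac14)$ with
\begin{equation}\label{eq:delta}
\delta\bigl((1+3M)\cosh\xi-\tfrac14\xi\sinh\xi\bigr)<\tfrac18
\qquad\text{for all }\xi\in\R .
\end{equation}
The next lemma says that an almost flat piece stays almost flat. It is in the
spirit of the nondegeneracy theorems of Giga--Kohn \cite{GiKo} and Stone
\cite{St}.

\begin{lemma}\label{lem:barrier}
Fix a base point. If $u<\frac14+\delta\cosh\xi$ on $\R$ at some time, then the
same holds at all later times.
\end{lemma}

\begin{proof}
Put $v=\delta\cosh\xi$. The inequality can fail only where $v\leq M$, which is a
compact set over any compact time interval. So if it fails, there is a first
time at which $u=\frac14+v$ somewhere. By symmetry we may assume $\xi\geq0$ at
that point. There $v\leq M$, $u_{\xi\xi}\leq v$, and
$2u^2-u=2v^2-\frac18\leq 2Mv-\frac18$. Also
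$\int_0^\xi u\,d\xi\leq\frac\xi4+\delta\sinh\xi\leq\frac\xi4+M$. Hence
\eqref{eq:u} gives
\[
\delta\bigl(\tfrac\xi4-M\bigr)\sinh\xi\leq\partial_\tau v\leq\partial_\tau u
\leq(1+2M)\,\delta\cosh\xi-\tfrac18 ,
\]
which contradicts \eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blowup}]
By \ref{f:evol}, there are $t_i\to T$ and $p_i\to p$ with
$u(p_i,t_i)\geq\frac12$. Since $|\partial_t\gamma|\leq\sqrt{M/(T-t)}$, the limit
$x_0=\lim_{t\to T}\gamma(p,t)$ exists, and
$|\gamma(p,t)-x_0|\leq2\sqrt{M(T-t)}$. We rescale about $x_0$.

{\it Step (1): A limit.}
Choose $\tau_j\to\infty$ along which the derivative in \ref{f:mono} tends to
zero. Parametrize $\Sigma_{\tau_j}$ by arclength from $p$, obtaining maps
$x_j:\R\to\R^2$ whose period is the length $L_j$ of $\Sigma_{\tau_j}$. We have
$|x_j(0)|\leq2\sqrt M$, and $L_j\geq2\pi/\sqrt M$ because a closed curve has
$\int|k|\,ds\geq2\pi$. By \ref{f:der}, a subsequence converges in
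$C^\infty_{\mathrm{loc}}$ to a unit speed curve $x_\infty:\R\to\R^2$. It solves
\eqref{eq:shrinker} by the choice of $\tau_j$.

{\it Step (2): The limit is not a line.}
Suppose it is, and define $R>0$ by $\delta\cosh R=M$. Fix $j$ so large that, at
time $\tau_j$, we have $u<\frac14$ wherever $|\xi_p|\leq R+1$. For large $i$, the
point $p_i$ has $|\xi_p|\leq1$ at that time, so the hypothesis of Lemma
\ref{lem:barrier} holds there with base point $p_i$. Then
$u(p_i,t_i)<\frac14+\delta<\frac12$ for large $i$, a contradiction.

{\it Step (3): The limit closes up.}
Differentiating \eqref{eq:shrinker} gives $k_s=\frac12k\langle x,\bt\rangle$, so
$ke^{-|x|^2/4}$ is constant along $x_\infty$. The constant is nonzero by Step
(2). Since $|k|\leq\frac12|x|$, it follows that $x_\infty$ is bounded. If $L_j$
were unbounded, then $F_{0,1}(\Sigma_{\tau_j})$ would therefore be unbounded,
contrary to \ref{f:mono}. So $L_j\to L\in(0,\infty)$ along a subsequence, and
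$x_\infty$ defines a closed shrinker $\Sigma:\R/L\Z\to\R^2$. Both $\int k\,ds$
and $F_{0,1}$ pass to the limit. The turning number is constant along the flow,
being a continuous integer, and
$F_{0,1}(\Sigma_{\tau_j})\leq F_{x_0,T}(\Gamma)\leq\lambda(\Gamma)$. The
proposition follows.
\end{proof}

\section{Entropy and Turning Number}\label{S:turning}

The heart of Theorem \ref{A1} is the case of shrinkers, which we treat first.
Multiple covers are allowed.

\begin{thm}\label{thm:shrinker}
A closed shrinker $\Sigma\subset\R^2$ of turning number $m$ satisfies
$F_{0,1}(\Sigma)\geq m\sqrt{2\pi/e}$, with equality only if $\Sigma=\Gamma_m$.
\end{thm}

For $y>-1$, define smooth functions $\psi>0$ and $z$ by
\begin{equation}\label{eq:z}
\psi(y)^2=\int_0^1re^{-ry}\,dr,\qquad z=y\,\psi(y),\qquad\text{so that}\qquad
1-z^2=(1+y)e^{-y}.
\end{equation}
Differentiating the last identity gives $2zz'=ye^{-y}$, that is,
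\begin{equation}\label{eq:dz}
z'(y)=\frac{e^{-y}}{2\psi(y)}>0 .
\end{equation}
Thus $y\mapsto z$ is an increasing diffeomorphism from $(-1,\infty)$ onto
$(-1,1)$, and we may define $\Psi:(-1,1)\to\R$ by $\Psi(z(y))=\psi(y)$.

\begin{lemma}\label{lem:concave}
The function $\Psi$ is strictly concave.
\end{lemma}

\begin{proof}
By \eqref{eq:dz},
\[
\Psi'(z)=\frac{\psi'(y)}{z'(y)}=e^y\,(\psi^2)'(y)=-\int_0^1r^2e^{(1-r)y}\,dr ,
\]
which is strictly decreasing in $y$, and hence in $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shrinker}]
Along $\Sigma$, set
\[
q=\tfrac12\langle x,\bt\rangle,\qquad
y=\tfrac12|x|^2-1=2(k^2+q^2)-1,\qquad w=e^{-y/2}.
\]
The shrinker equation and the Frenet equations give
\begin{equation}\label{eq:ode}
k_s=kq,\qquad q_s=\tfrac12-k^2,\qquad y_s=2q,\qquad w_s=-qw .
\end{equation}
Hence $c=\sqrt2\,kw$ is constant. It is nonzero because $\Sigma$ is closed, and
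so it is positive by our choice of orientation. In particular $x\neq0$, so
$y>-1$ and $z=z(y)$ is defined along $\Sigma$.

{\it Step (1): The two integrals.}
Since $\langle x,\bn\rangle>0$, the maps $x/|x|$ and $\bn$ have the same degree
$m$. The polar angle of $x$ has derivative
$\langle x,\bn\rangle/|x|^2=k/(1+y)$, and $1+y=(1-z^2)/w^2$ by \eqref{eq:z}.
Therefore
\begin{equation}\label{eq:two}
\sqrt{4\pi e}\,F_{0,1}(\Sigma)=\int_\Sigma w\,ds,\qquad
2\sqrt2\,\pi m=\int_\Sigma\frac{c}{1-z^2}\,w\,ds .
\end{equation}
The inequality to be proved is thus
\[
D:=\int_\Sigma g(z)\,w\,ds\geq0,\qquad\text{where}\quad g(z)=1-\frac{c}{1-z^2}.
\]

{\it Step (2): Circular motion.}
Let $\zeta=\sqrt2\,qw$. Then $c^2+\zeta^2=(1+y)w^2=1-z^2$, so $(z,\zeta)$ lies
on the circle of radius $a=\sqrt{1-c^2}$ about the origin. If $a=0$, then
$|x|\equiv\sqrt2$, so $\Sigma=\Gamma_m$ and $D=0$. Assume from now on that $a>0$.
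By \eqref{eq:dz} and \eqref{eq:ode},
\[
z_s=\frac{qw^2}{\psi}=\frac{w}{\sqrt2\,\psi}\,\zeta,\qquad
\zeta_s=\sqrt2\,w\bigl(\tfrac12-k^2-q^2\bigr)=-\frac{w}{\sqrt2\,\psi}\,z .
\]
So $(z,\zeta)=a(\sin\sigma,\cos\sigma)$, where $w\,ds=\sqrt2\,\Psi(z)\,d\sigma$.
As $\Sigma$ is closed, $\sigma$ increases by $2\pi n$ along $\Sigma$ for some
integer $n\geq1$. Hence
\begin{equation}\label{eq:D}
D=\sqrt2\,n\int_0^{2\pi}\Psi(a\sin\sigma)\,g(a\sin\sigma)\,d\sigma .
\end{equation}

{\it Step (3): Concavity.}
The function $g$ is even, and
\[
\int_0^{2\pi}g(a\sin\sigma)\,d\sigma
=2\pi-\int_0^{2\pi}\frac{c\,d\sigma}{\cos^2\sigma+c^2\sin^2\sigma}=0 .
\]
Consequently, subtracting an affine function $\ell$ from $\Psi$ does not change
the integral \eqref{eq:D}. Let $b=\sqrt{1-c}$, and choose $\ell$ to agree with
$\Psi$ at $\pm b$. By Lemma \ref{lem:concave}, $\Psi-\ell$ is positive for
$|z|<b$ and negative for $b<|z|<1$. The same is true of $g$. Thus
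$(\Psi-\ell)g>0$ for $z\neq\pm b$, and $D>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A1}]
Let $\Sigma$ be the shrinker given by Proposition \ref{prop:blowup}. By Theorem
\ref{thm:shrinker} and \eqref{eq:circle},
\[
\lambda(\Gamma)\geq F_{0,1}(\Sigma)\geq m\sqrt{2\pi/e}=\lambda(\Gamma_m).\qedhere
\]
\end{proof}

\begin{remark}
Lemma \ref{lem:concave} also yields the monotonicity of the period function, the
main analytic step in the classification of \cite{AbLa}. Substituting
$\tan\varphi=c\tan\sigma$ in the second formula of \eqref{eq:two} gives
\[
\frac{2\pi m}{n}=\int_0^{2\pi}\Psi\biggl(\frac{a\sin\varphi}
{\sqrt{1-a^2\cos^2\varphi}}\biggr)\,d\varphi .
\]
By concavity, $\Psi(z)+\Psi(-z)$ decreases strictly from $\sqrt2$ to $1$ on
$[0,1)$. So the right side decreases strictly from $\sqrt2\,\pi$ to $\pi$ as $a$
goes from $0$ to $1$.
\end{remark}

\section{Curves with Small Entropy}\label{S:small}

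In this section we obtain Theorem \ref{A2} from the following construction.

\begin{thm}\label{thm:small}
For every $m\geq2$ there is a closed immersed plane curve with turning number
$m$ and entropy less than $3$.
\end{thm}

The building block is a circle with a flat spot, which allows scaled copies to
be spliced together smoothly.

\begin{lemma}\label{lem:flat}
There is a closed embedded curve $C\subset\R^2$ with $\lambda(C)<2$ that
contains an open line segment $I$ through the origin.
\end{lemma}

\begin{proof}
Near the origin, the unit circle $S$ centered at $(0,1)$ is the graph of
$h_0(x_1)=1-\sqrt{1-x_1^2}$. Since $h_0'(0)=0$, cutting off $h_0'$ and
integrating gives a smooth $h:\R\to\R$ with $h=h_0$ near $0$ and
$|h'|\leq\frac1{10}$. The shear $\Phi(x_1,x_2)=(x_1,x_2-h(x_1))$ and its inverse
are $\Lambda$-Lipschitz with $\Lambda=\frac{11}{10}$, and $C=\Phi(S)$ contains a
horizontal segment through the origin. For all $x_0$ and $t_0$,
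\[
F_{\Phi(x_0),t_0}(C)
\leq(4\pi t_0)^{-1/2}\int_Se^{-\frac{|x-x_0|^2}{4\Lambda^2t_0}}\,\Lambda\,ds
=\Lambda^2F_{x_0,\Lambda^2t_0}(S).
\]
Hence $\lambda(C)\leq1.21\sqrt{2\pi/e}<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Orient $C$ counterclockwise and let $L$ be its length. Choose distinct points
$p_1,\dots,p_{m-1}\in I$, and then $\rho>0$ so small that the discs
$B_{3\rho}(p_i)$ are disjoint and meet $C$ only in $I$. Let
$C_i=p_i+\epsilon C$, where $\epsilon\in(0,1)$ is small enough that
$C_i\subset B_\rho(p_i)$.

Let $\Gamma^\epsilon$ be the curve that follows $C$ and, on reaching each $p_i$,
goes once around $C_i$. Near $p_i$, the curves $C$ and $C_i$ are the same
oriented segment, so $\Gamma^\epsilon$ is a smooth closed immersed curve. Its
total curvature is $2\pi m$ and its length is at most $mL$. There are two cases
in estimating
$F_{x_0,t_0}(\Gamma^\epsilon)=F_{x_0,t_0}(C)+\sum_iF_{x_0,t_0}(C_i)$.

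{\it Case (1): $t_0\geq\epsilon$.}
The loops have total length less than $mL\epsilon$, so
\[
F_{x_0,t_0}(\Gamma^\epsilon)\leq\lambda(C)+mL\sqrt{\epsilon/4\pi}.
\]

{\it Case (2): $t_0<\epsilon$.}
If $B_\rho(x_0)$ meets no loop, the part of $\Gamma^\epsilon$ in this disc
contributes at most $\lambda(C)$. If it meets $C_i$, then it lies in
$B_{3\rho}(p_i)$, so only $I$ and $C_i$ enter it. These contribute at most $1$
and $\lambda(C_i)=\lambda(C)$. Adding the part outside the disc, we get
\[
F_{x_0,t_0}(\Gamma^\epsilon)\leq1+\lambda(C)
+mL\sup_{0<t<\epsilon}(4\pi t)^{-1/2}e^{-\rho^2/4t}.
\]

Both error terms are independent of $(x_0,t_0)$ and tend to zero with
$\epsilon$. Since $1+\lambda(C)<3$, we have $\lambda(\Gamma^\epsilon)<3$ for
small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A2}]
Since $2\pi/e>9/4$, we have $\lambda(\Gamma_m)\geq2\sqrt{2\pi/e}>3$ for
$m\geq2$, so Theorem \ref{thm:small} provides $\Gamma'$. By Theorem \ref{A1}, no
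curve of turning number $m$ and entropy below $\lambda(\Gamma_m)$ can develop a
type I singularity, so its singularity is of type II.
\end{proof}

\end{document}
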